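\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Lb}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-existence of $W^{1,1}$ solutions]{Non-existence of $W^{1,1}$ solutions to vectorial variational problems with linear growth on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\L}asica and Rybka proved that, for scalar functions on a convex domain, a convex functional of linear growth with an $L^2$ fidelity term has a $W^{1,1}$ minimizer whenever the datum is in $W^{1,1}$. They left the vectorial case open. We show that the vectorial statement is false in every space dimension $m\ge2$. There is a norm on $3\times2$ matrices such that, on any planar domain, a continuous datum lying in $W^{1,p}$ for all $p<2$ produces a minimizer whose gradient has a Cantor part. The range is sharp: on the torus, for maps with at least three components, an Orlicz condition on the gradient of the datum yields $W^{1,1}$ minimizers for all convex integrands if and only if it implies square integrability. For radial integrands on convex domains we prove that $W^{1,p}$ regularity is inherited for all $p\ge3/2$.
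\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $m,n\in\mathbb N$. Throughout, $\Phi\colon\R^{n\times m}\to[0,+\infty[$ is a convex function of \emph{linear growth}, meaning that $C_1|\xi|\le\Phi(\xi)\le C_2(1+|\xi|)$ with some $C_1,C_2>0$. Let $\Omega$ be a bounded Lipschitz domain in $\R^m$ or the torus $\T^m=\R^m/\mathbb Z^m$. For $\lambda>0$ and $f\in L^2(\Omega,\R^n)$, the functional
\[
E^\lambda_f(w)=\lambda\int_\Omega\Phi(\nabla w)+\frac12\int_\Omega|w-f|^2,\qquad w\in W^{1,1}(\Omega,\R^n)\cap L^2(\Omega,\R^n),
\]
is a general form of the Rudin--Osher--Fatemi denoising model \cite{ROF}. Colour images correspond to $m=2$, $n=3$. Its relaxation to $BV\cap L^2$ is
\[
\overline E^\lambda_f(w)=\lambda\int_\Omega\Phi(\nabla^{ac}w)+\lambda\int_\Omega\Phi^\infty\Big(\tfrac{\nabla^sw}{|\nabla^sw|}\Big)\dd|\nabla^sw|+\frac12\int_\Omega|w-f|^2 .
\]
Here $\nabla w=\nabla^{ac}w\,\Lb^m+\nabla^sw$ is the Lebesgue decomposition and $\Phi^\infty$ is the recession function, see \cite{GS,AFP}. The two functionals have the same infimum, and $\overline E^\lambda_f$ has exactly one minimizer $u$. Thus $E^\lambda_f$ attains its infimum precisely when $\nabla^su=0$.

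Can $\nabla u$ have a singular part when $\nabla f$ has none? For $n=1$ and convex $\Omega$, {\L}asica and Rybka \cite{LR} proved that it cannot, \emph{whatever the integrand}. They also showed that $W^{1,p}$ regularity passes from $f$ to $u$ for all $p\in[1,+\infty]$, and that the total mass of $\Phi^\infty(\nabla^su)$ does not exceed that of $\Phi^\infty(\nabla^sf)$. Their work extends the result of \cite{NR} on the circle; see also \cite{Porretta} for the Euclidean norm. Convexity of $\Omega$ is needed, by an example in \cite{LMM}. The paper \cite{LR} raises the vectorial case $n>1$ and explains in Remark 1 why its method stops there. It also asks whether the Cantor part of $\nabla u$ is controlled by that of $\nabla f$ when $m>1$.

The vectorial results known to us point towards a positive answer. For $m=1$ and any norm $\Phi$ one has $|\nabla u|\le|\nabla f|$ as measures \cite{GiL,GrL}. For $m>1$, Chambolle and {\L}asica \cite{CL}, following \cite{CCN,Valkonen}, proved for bounded data and minimizers that no new jumps appear if the regularizer is differentiable along inner variations. For a related Neumann problem with a radial, strictly convex integrand and a regular source, $W^{1,1}$ solutions are obtained in \cite{BBG}. We show that the theorem of \cite{LR} nevertheless does not extend to vector-valued maps, even under a much stronger hypothesis on $f$.

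By a \emph{Young function} we mean a convex $\Psi\colon[0,+\infty[\,\to[0,+\infty[$ with $\Psi(0)=0$ and $\Psi\not\equiv0$. We write $L^\Psi$ for the associated Orlicz space.

\begin{thm}\label{main}
Let $\Psi$ be a Young function such that
\begin{equation}\label{subq}
\liminf_{r\to+\infty}\frac{\Psi(r)}{r^2}=0 .
\end{equation}
There is a norm $\Phi$ on $\R^{3\times2}$ with the following property. For every bounded Lipschitz domain $\Omega\subset\R^2$ and every $\lambda>0$, there is a continuous $f\in W^{1,1}(\Omega,\R^3)$ with $\nabla f\in L^\Psi$ such that the minimizer $u$ of $\overline E^\lambda_f$ is continuous and $\nabla u$ has a non-zero Cantor part. In particular, $E^\lambda_f$ has no minimizer.

For any $m\ge2$ and $n\ge3$, the same holds on the cube $]0,1[^m$ and on $\T^m$ with a suitable norm on $\R^{n\times m}$.
\end{thm}
\noindent The choice $\Psi(r)=\int_0^r\rho/\log(e+\rho)\dd\rho$ gives a single datum belonging to $W^{1,p}$ for every $p<2$. The theorem also shows that, in the vectorial case, no estimate of the Cantor part of $\nabla u$ by the singular part of $\nabla f$ holds for all norms, whether local or global and with whatever constant.

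Let us describe the proof. We look for a solution of $u-f=\div Z$, $Z\in\partial\Phi(\nabla u)$, in which the singular parts of $\nabla u$ and $\nabla\div Z$ cancel. The mechanism is one-dimensional. Fix disjoint intervals $I_i$ and directions $N_i\in\R^2$. Consider displacements $k$ whose derivative is parallel to $N_i$ on $I_i$ and zero elsewhere, and stresses $\zeta$ orthogonal to $N_i$ on $I_i$. Any such $k$ is orthogonal in $L^2$ to any such $\zeta'$. However, two intervals separated by a short gap and carrying nearly equal directions act as a lever. Using infinitely many levers, we find displacements $k_j$ and stresses $\zeta_j$ such that $k_j$ and $\zeta_j'$ have the same non-zero limit in $L^\Psi$. We then take Lipschitz functions $p_j$ of a second variable whose sum has a Cantor part. The sum $\sum p_jk_j$ retains this Cantor part, while $\sum p_j(k_j-\zeta_j')$ is a Sobolev function. The remaining task is to realize the constraints by one norm that does not depend on $x$. This is the role of the third component of $u$.

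The practice of choosing a map and its stress first and fitting a convex integrand afterwards is well established, see \cite{SY,MS}. Recently Gmeineder \cite{Gm} found $\mu$-elliptic integrands of linear growth, $\mu>3$, for which a scalar Dirichlet problem has a minimizer with a jump. There is no fidelity term in that problem. The effect found here is of a different kind, since by \cite{LR} it cannot occur for $n=1$.

Condition \eqref{subq} cannot be weakened.

\begin{thm}\label{sharp}
Let $m\ge2$, $n\ge3$, $\Omega=\T^m$, and let $\Psi$ be a Young function. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $E^\lambda_f$ has a minimizer for every convex $\Phi$ of linear growth, every $\lambda>0$ and every $f\in W^{1,1}\cap L^2$ with $\nabla f\in L^\Psi$;
\item[(b)] $\liminf_{r\to+\infty}\Psi(r)/r^2>0$.
\end{itemize}
\end{thm}
\noindent The implication (b)$\Rightarrow$(a) is a standard consequence of $L^2$ contractivity. The point of the theorem is that this soft argument already gives everything that is true for general integrands.

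With more structure one can go below the exponent $2$.

\begin{thm}\label{radial}
Let $m,n\ge1$, let $\Omega\subset\R^m$ be bounded and convex, and suppose that $\Phi(\xi)$ depends only on $|\xi|$. If $p\in[3/2,+\infty]$ and $f\in W^{1,p}\cap L^2$, then $u\in W^{1,p}$ and $\|\nabla u\|_{L^p}\le\|\nabla f\|_{L^p}$.
\end{thm}
\noindent The proof combines the energy method of \cite{LR} with a pointwise inequality of the type used for the $p$-Laplace system in \cite{CM,BCDM}.

We note the limits of these results. The norm in Theorem \ref{main} is built for the purpose and is not smooth. We do not treat general norms for $n=2$, radial integrands for $p<3/2$, or the gradient flow.

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and a colon for the scalar product of matrices. The divergence of a matrix field is taken row by row. The letter $C$ denotes absolute constants.

\section{Calibrations and Young functions}
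Minimality will be checked by the usual duality argument.

\begin{lemma}\label{calib}
Let $\Phi$ be a norm, $u\in BV\cap L^2$ and $Z\in C_c(\Omega,\R^{n\times m})$ with $\div Z\in L^2$. Suppose that $Z(x):\xi\le\Phi(\xi)$ for all $x$ and $\xi$, and that equality holds for $\xi=\frac{\nabla u}{|\nabla u|}(x)$ at $|\nabla u|$-a.\,e.\ $x$. Then $u$ minimizes $\overline E^\lambda_f$ with $f=u-\lambda\div Z$.
\end{lemma}
\begin{proof}
Mollifying $Z$, we see that $\int Z:\mathrm d\nabla w=-\int w\cdot\div Z$ for $w\in BV\cap L^2$. Hence
\[
\overline E^\lambda_f(w)\ge\int_\Omega w\cdot(f-u)+\frac12\int_\Omega|w-f|^2,
\]
with equality for $w=u$. The right-hand side is minimal at $w=u$.
\end{proof}

In Sections \ref{sec:1d}--\ref{sec:main} we fix $\Psi$ satisfying \eqref{subq}. Replacing it by $\Psi(r)+r$, we may assume that $\Psi(r)\ge r$. The Luxemburg norm
\[
\|g\|=\inf\Big\{\kappa>0\colon\int\Psi(|g|/\kappa)\le1\Big\}
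\]
then dominates the $L^1$ norm. If $G\subset\R$ is an interval of length $|G|=1/\Psi(r)$, then $\|\one_G\|=1/r$. Therefore
\begin{equation}\label{small}
\lim_{|G|\to0}\|\one_G\|=0,\qquad\liminf_{|G|\to0}\frac{\|\one_G\|}{|G|^{1/2}}=0 .
\end{equation}
This is all we need from \eqref{subq}.

\section{A one-dimensional construction}\label{sec:1d}
Given numbers $0=a_0<b_0<a_1<b_1<\dots<4$ and angles $0=\varphi_1<\varphi_2<\dots\le\pi/12$, we write
\[
I_i=\,]a_i,b_i[,\qquad G_i=\,]b_i,a_{i+1}[\qquad(i\ge0),
\]
\[
T_i=(\cos\varphi_i,\sin\varphi_i),\qquad N_i=(-\sin\varphi_i,\cos\varphi_i),\qquad\theta_i=\varphi_{i+1}-\varphi_i\qquad(i\ge1).
\]
We also fix the unit vector $z=(1,1)/\sqrt2$.

\begin{lemma}\label{lever}
One can choose these numbers and angles, a non-zero $k\in L^\Psi(\R,\R^2)$ vanishing outside $[0,4]$, and smooth maps $k_j,\zeta_j\colon\R\to\R^2$, $j\ge2$, so that:
\begin{itemize}
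\item[(a)] $z\cdot k\ge|k|/2$;
\item[(b)] $k_j$ is supported in $]0,4[$, and $k_j'$ is compactly supported in $I_0\cup\dots\cup I_j$ and parallel to $N_i$ on $I_i$ for $1\le i\le j$;
\item[(c)] $\zeta_j$ vanishes near $]-\infty,b_0]$ and is constant on $[b_{j+2},+\infty[$, and $N_i\cdot\zeta_j=0$ near $\overline{I_i}$ for $1\le i\le j+2$;
\item[(d)] $\|k_j-k\|+\|\zeta_j'-k\|\le C\,16^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
We define a piecewise constant $k$ from left to right and denote $\zeta(y)=\int_{-\infty}^yk$. Put $b_0=1$, $a_1=2$, $\alpha_1=1$. Let $k=0$ on $]-\infty,b_0[$ and $k=T_1$ on $G_0$.

Suppose that $a_i$, $\varphi_i$ and $\alpha_i>0$ have been chosen, and that $\zeta(a_i)$ is a positive multiple of $T_i$. Choose $b_i$ so that $|I_i|\le2^{-i}$ and $\|\one_{I_i}\|\le16^{-i}$. Set $k=\alpha_iT_i$ on $I_i$. Then $\zeta(b_i)=R_iT_i$ with $R_i>0$. For a small $\theta_i>0$ we define $a_{i+1}$ and continue $k$ by
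\[
|G_i|=\frac{R_i\sin^2\theta_i}{2^{-i}\cos\theta_i-\alpha_i\sin^2\theta_i},\qquad
k=\alpha_iT_i+\frac{2^{-i}}{\sin\theta_i}N_i\quad\text{on }G_i .
\]
We have $T_{i+1}=\cos\theta_i\,T_i+\sin\theta_i\,N_i$ and $N_{i+1}=-\sin\theta_i\,T_i+\cos\theta_i\,N_i$. The formula for $|G_i|$ says exactly that $N_{i+1}\cdot\zeta(a_{i+1})=0$, so $\zeta(a_{i+1})$ is a positive multiple of $T_{i+1}$. The length $|G_i|$ depends continuously on $\theta_i$ and is asymptotic to $2^iR_i\theta_i^2$ as $\theta_i\to0$. By \eqref{small}, we can therefore choose $\theta_i$ with
\[
\theta_i\le2^{-i}\pi/12,\qquad|G_i|\le2^{-i},\qquad\|\one_{G_i}\|\le16^{-i}\sin\theta_i .
\]
We complete the step by setting $\alpha_{i+1}=T_{i+1}\cdot k|_{G_i}=\alpha_i\cos\theta_i+2^{-i}$. To the right of $\lim a_i\le4$ we put $k=0$.

By construction, the jump of $k$ at $b_i$ is parallel to $N_i$ and the jump at $a_{i+1}$ is parallel to $N_{i+1}$, for $i\ge1$. There is no jump at $a_1$. Since $\alpha_i\le2$, we have $|k|\le2$ on $I_i$ and $|k|\le3/\sin\theta_i$ on $G_i$. Hence $k\in L^\Psi$ and
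\begin{equation}\label{tail}
\|k\one_{]b_i,+\infty[}\|\le6\cdot16^{-i}\qquad(i\ge1).
\end{equation}
The non-zero values of $k$ have polar angle in $[0,7\pi/12]$, which gives (a).

Fix $j\ge2$ and put $i=j-1$. Let $\tilde k_j$ be equal to $k$ on $]-\infty,b_i[$, to
\[
\alpha_i(T_i-\cot\theta_i\,N_i)=-\frac{\alpha_i}{\sin\theta_i}N_{j}
\]
on $G_i$, and to $0$ on $]a_j,+\infty[$. By \eqref{tail}, $\|\tilde k_j-k\|\le8\cdot16^{-i}$. Each of the finitely many jumps of $\tilde k_j$ lies at an endpoint of some $I_l$ with $l\le j$, and is parallel to $N_l$ if $l\ge1$. We replace it by a smooth monotone transition on a compact subinterval of $I_l$ close to that endpoint. The resulting map $k_j$ satisfies (b), and $\|k_j-\tilde k_j\|$ is as small as we please.

Next, let $\omega_j$ be a smooth function with $0\le\omega_j\le2$, compactly supported in the union of the open intervals $G_0,I_1,G_1,\dots,I_{j+2}$, and with mean value $1$ on each of them. Set $\zeta_j(y)=\int_{-\infty}^y\omega_jk$. Since $k$ is constant on each of these intervals, $\zeta_j$ is smooth and agrees with $\zeta$ at their endpoints. It is also constant near each endpoint, and parallel to $T_i$ on $I_i$ for $1\le i\le j+2$. This gives (c). If $\omega_j=1$ on a sufficiently large part of each interval, then \eqref{tail} yields (d).
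\end{proof}

\begin{remark}
By (b) and (c), $\int k_j\cdot\zeta_j'=-\int k_j'\cdot\zeta_j=0$. So the convergence in (d) cannot take place in $L^2$, in agreement with Theorem \ref{sharp}.
\end{remark}

\section{A displacement with a Cantor part}
We now add a second variable $t$. The maps $V$ and $W$ below will provide two components of $u$ and of the second column of $Z$. The norm will be constructed from inequality (d).

\begin{prop}\label{pair}
Let $k$ be as in Lemma \ref{lever}. There exist
\begin{itemize}
\item a singular, non-atomic probability measure $\mu$ on $[1,2]$,
\item a function $\Lambda\in L^\Psi(\R)$ with $\Lambda\ge1$ on $[0,4]$ and $\Lambda=0$ elsewhere,
\item a map $W_0\in C^2(\R,\R^2)$,
\item continuous maps $V,W\colon\R^2\to\R^2$ of the variables $(t,y)$, with $\partial_yV$ and $\partial_yW$ continuous,
\end{itemize}
such that the following hold.
\begin{itemize}
\item[(a)] $V$ vanishes outside $[1,2]\times[0,4]$, $|\partial_yV|\le1$, and
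\[
\partial_tV=k(y)\,\mu\otimes\Lb^1+a\,\Lb^2\quad\text{with }|a(t,y)|\le\Lambda(y).
\]
\item[(b)] $|W|\le2$, $W=0$ for $y\le0$, $\partial_yW=0$ for $y\ge4$, and $W(t,y)=W_0(y)$ for $t\notin[1,2]$.
\item[(c)] The map $g=V-\partial_yW+W_0'$ vanishes outside $[1,2]\times[0,4]$ and has a weak gradient in $L^\Psi(\R^2)$.
\item[(d)] For all $(t,y)$ and $(\bar t,\bar y)$,
\[
\partial_yV(t,y)\cdot\big(W(\bar t,\bar y)-W(t,y)\big)\le|t-\bar t|^2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the background stress.} The path $W_0$ will move along a convex polygonal line, resting at a vertex on each $I_i$. For $i\ge0$, let $\gamma_i\ge0$ be smooth, positive exactly on $G_i$, and with integral $1$. Let $D_0=N_1=(0,1)$ and $D_i=N_{i+1}-N_i$ for $i\ge1$. Take $c_0=1$ and $c_i>0$ so small that $\sum_{i\ge1}c_i\le1/4$ and $\sum c_i\|\gamma_i\|_{C^1}<+\infty$. Define
\[
W_0(y)=\sum_{i\ge0}c_iD_i\int_{-\infty}^y\gamma_i .
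\]
Then $W_0\in C^2$ and $|W_0|\le5/4$. Writing $W_0=(W_0^1,W_0^2)$, we put
\[
\Delta_0=W_0^2-|W_0^1|,\qquad\Delta_i(y)=N_i\cdot\big(W_0(a_i)-W_0(y)\big)\quad(i\ge1).
\]
The function $\Delta_0$ vanishes on $]-\infty,b_0]$, increases strictly on $G_0$, and is at least $1/2$ on $[a_1,+\infty[$. For $i\ge1$ we have $N_i\cdot D_l>0$ if $l<i$ and $N_i\cdot D_l<0$ if $l\ge i$. So $\Delta_i$ vanishes on $\overline{I_i}$, and is bounded below by a positive constant outside any neighbourhood of $\overline{I_i}$.

We claim that for each $j\ge2$ there is a constant $K_j$ such that
\begin{equation}\label{Kj}
|\zeta_j(\bar y)|\le K_j\Delta_0(\bar y),\qquad
\big|N_i\cdot(\zeta_j(\bar y)-\zeta_j(y))\big|\le K_j\Delta_i(\bar y)
\end{equation}
for all $i\ge1$, $y\in I_i$ and $\bar y\in\R$. The first inequality, and the second for the finitely many $i\le j+2$, follow from Lemma \ref{lever}(c), because $\zeta_j$ is bounded. Let $i\ge j+3$. If $\bar y\ge b_{j+2}$, the left-hand side is zero. If $\bar y<b_{j+2}$, then
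\[
\Delta_i(\bar y)\ge c_{j+2}\,N_i\cdot D_{j+2}\ge c_{j+2}(1-\cos\theta_{j+2}),
\]
and this bound is independent of $i$. The claim follows.

\smallskip
\emph{Step 2: the Cantor set.} For $i\ge0$, fix a smooth function $\Sigma_i\colon\R\to[0,1]$ increasing from $0$ to $1$, with $\Sigma_i'>0$ exactly on $I_i$.

We construct open sets $U_0=\,]1,2[\,\supset U_1\supset\dots$, where $U_j$ is a finite union of intervals of a common length $\ell_j$. We call $[c+\ell_j/8,\,c+3\ell_j/8]$ the \emph{core} of a component $]c,c+\ell_j[$ of $U_j$. Suppose that $U_{j-1}$ is given, and let $H_{j-1}$ be the union of its cores. First we set
\[
\delta_j=\ell_{j-1}/16,\qquad\chi_j(t)=\big(1-\dist(t,H_{j-1})/\delta_j\big)_+,
\]
and choose $\kappa_j>0$ with
\begin{equation}\label{kappa}
\kappa_j\big(1+\sup\Sigma_j'+\sup\Sigma_0'\big)\le2^{-j-3}\delta_j^2 .
\end{equation}
We put $\kappa_0=\kappa_1$. Then we divide each core of $U_{j-1}$ into $M_j$ equal parts, and let $U_j$ be the union of their open middle halves. Denote $\tau_j=(M_1\cdots M_j)^{-1}$, so that $\ell_j=8^{-j}\tau_j$. We take $M_1=1$. For $j\ge2$ we take $M_j$ so large that
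\begin{gather}
\tau_j\Big(K_j+\sup\big(|k_j|+|k_j'|+|\zeta_j|+|\zeta_j'|+|\zeta_j''|\big)\Big)\le2^{-j},\label{tau1}\\
\tau_j|k_j'|\le2^{-j}\kappa_i\Sigma_i'\quad\text{on }I_i,\qquad0\le i\le j.\label{tau2}
\end{gather}
Condition \eqref{tau2} can be met because $k_j'$ is compactly supported in $I_0\cup\dots\cup I_j$.

Since $\overline{U_j}\subset U_{j-1}$ and $\Lb^1(U_j)=8^{-j}$, the set $\bigcap U_j$ is compact and null. Let $\mu$ be the probability measure on it that gives mass $\tau_j$ to each component of $U_j$. It is singular and has no atoms. Let $\varrho_j$ be equal to $2\cdot8^j$ on the right halves of the components of $U_j$ and to $0$ elsewhere. Then $\varrho_j$ has integral $\tau_j$ over each component and vanishes on $U_{j+1}$. Define
\[
r_j(t)=\mu(]-\infty,t[)-\int_{-\infty}^t\varrho_j,\qquad p_j=r_j-r_{j+1}.
\]
We have $0\le r_j\le\tau_j$, and $r_j=0$ outside $U_j$. In particular, $\varrho_j\Lb^1$ converges weakly-$*$ to $\mu$. The function $p_j$ is Lipschitz, with $p_j'=\varrho_{j+1}-\varrho_j$. Thus
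\begin{equation}\label{pj}
\begin{gathered}
|p_j|\le\tau_j,\qquad|p_j'|\le2\cdot8^{j+1},\qquad p_j=0\text{ outside }U_j,\\
p_j\text{ is constant on each component of }U_{j+2}.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 3: the maps $V$ and $W$.} We set
\begin{gather*}
V_0(t,y)=\sum_{i\ge1}\kappa_i\chi_i(t)\big(\Sigma_i(y)-\Sigma_0(y)\big)N_i,\\
V(t,y)=V_0(t,y)+\sum_{j\ge2}p_j(t)k_j(y),\qquad W(t,y)=W_0(y)+\sum_{j\ge2}p_j(t)\zeta_j(y).
\end{gather*}
By \eqref{kappa} and \eqref{tau1}, these series and their $y$-derivatives converge uniformly. The map $V_0$ vanishes outside $[1,2]\times[0,4]$, and both its partial derivatives are bounded by $1/8$. Hence $|\partial_yV|\le1$, and (b) holds.

With the convention $k_1=0$, summation by parts gives
\[
\partial_t\sum_{j=2}^Jp_jk_j=\varrho_{J+1}k_J-\sum_{j=2}^J\varrho_j\,(k_j-k_{j-1}).
\]
As $J\to\infty$, the first term tends to $k\,\mu\otimes\Lb^1$ in the sense of distributions, because $k_J\to k$ in $L^1$. The sum converges in $L^1(\R^2)$ by Lemma \ref{lever}(d). We obtain (a) with
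\[
\Lambda=\one_{[0,4]}+2\sum_{j\ge2}8^j|k_j-k_{j-1}|,
\]
which belongs to $L^\Psi$ by Lemma \ref{lever}(d).

Next, $g=V_0+\sum_{j\ge2}p_j\,(k_j-\zeta_j')$. The derivative $\partial_yg$ is bounded, by \eqref{tau1}. The series for $\partial_tg$ converges in $L^\Psi(\R^2)$, since $\sup|p_j'|\,\|k_j-\zeta_j'\|\le C\,2^{-j}$. This proves (c).

\smallskip
\emph{Step 4: proof of (d).} If $y$ lies in none of the intervals $I_i$, then $\partial_yV(t,y)=0$ and there is nothing to prove.

Let $y\in I_i$ with $i\ge1$. Only the indices $j\ge i$ contribute to $\sum p_j(t)k_j'(y)$. For these, $p_j$ vanishes outside $U_i$, while $\chi_i=1$ on $U_i$. By \eqref{tau2}, the sum has length at most $\frac12\kappa_i\chi_i(t)\Sigma_i'(y)$, and it is parallel to $N_i$. Using \eqref{kappa}, we get
\[
\partial_yV(t,y)=\sigma N_i\quad\text{with}\quad0\le\sigma\le\tfrac14\chi_i(t)\,\delta_i^2 .
\]
As $|W|\le2$, this gives (d) if $\chi_i(t)=0$ or $|t-\bar t|\ge\delta_i$. Otherwise $t$ and $\bar t$ lie in the same component of $U_{i-1}$. For $j\le i-3$ we then have $p_j(t)=p_j(\bar t)$, by \eqref{pj}. For $j\ge i-2$ we have $N_i\cdot\zeta_j(y)=0$, by Lemma \ref{lever}(c). Therefore, by \eqref{Kj} and \eqref{tau1},
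\begin{align*}
N_i\cdot\big(W(\bar t,\bar y)-W(t,y)\big)
&=-\Delta_i(\bar y)+\sum_{j\ge2}p_j(\bar t)\,N_i\cdot\big(\zeta_j(\bar y)-\zeta_j(y)\big)\\
&\le-\Delta_i(\bar y)\Big(1-\sum_{j\ge2}\tau_jK_j\Big)\le0 .
\end{align*}
Since $\sigma\ge0$, (d) follows.

Finally, let $y\in I_0$, so that $W(t,y)=0$. Consider the convex cone
\[
\mathcal C=\{q\in\R^2\colon|q_1|\le q_2\}.
\]
Any two of its elements have a non-negative scalar product. It contains all the $N_i$, as well as the closed ball of radius $1/2$ about $N_1$. We have
\[
-\partial_yV(t,y)=\Sigma_0'(y)\sum_{i\ge1}\kappa_i\chi_i(t)N_i-\sum_{j\ge2}p_j(t)k_j'(y).
\]
By \eqref{tau2}, the last sum has length at most $\frac12\kappa_1\chi_1(t)\Sigma_0'(y)$. So $-\partial_yV(t,y)\in\mathcal C$. On the other hand, by \eqref{Kj} and \eqref{tau1}, the vector $q=W(\bar t,\bar y)$ satisfies
\[
q_2-|q_1|\ge\Delta_0(\bar y)\Big(1-\sqrt2\sum_{j\ge2}\tau_jK_j\Big)\ge0 .
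\]
Hence $q\in\mathcal C$, and the left-hand side of (d) is non-positive.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
We construct compactly supported $u$ and $Z$ on $\R^2$, and then define $\Phi$ from the range of $Z$.

\smallskip
\emph{Step 1: a family of closed curves.} Let $h$ be a smooth, even, convex function with $h(r)=|r|$ for $|r|\ge1$, and put
\[
y(x)=16-x_1^2-h(x_2),\qquad\varsigma(x)=-\sgn x_2 .
\]
Since $h\le1$ on $[-1,1]$, we have $\nabla y\ne0$ on $\{y<15\}$. Moreover,
\begin{equation}\label{strip}
|x_2|>1\quad\text{and}\quad\partial_2y=\varsigma\qquad\text{whenever }|x_1|\le3,\ y(x)<6 .
\end{equation}
Choose smooth cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\psi$, supported in $]-1,5[$ and equal to $1$ on $[0,4]$;
\item $\tilde\psi$, supported in $]-2,6[$ and equal to $1$ on $[-1,5]$;
\item $\eta$, supported in $]0,3[$ and equal to $1$ on $[1/2,5/2]$.
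\end{itemize}
The field $Y=\psi(y)\nabla y/|\nabla y|$ is smooth, odd and compactly supported. Let
\begin{align*}
A&=\{x\colon x_2<0,\ 1\le x_1\le2,\ 0\le y(x)\le4\},\\
Q&=\{x\colon x_2<0,\ 1/2<x_1<5/2,\ -1<y(x)<5\}.
\end{align*}
By \eqref{strip}, $A$ is a compact subset of the open set $Q$. On $Q$ we have $\nabla y=(-2x_1,1)$, so $x\mapsto(x_1,y(x))$ is an area-preserving change of variables there.

We claim that there is $c\in\,]0,1]$ such that, for all $x\in A$,
\begin{equation}\label{margin}
1-Y(x)\cdot Y(\bar x)\ge\begin{cases}c\,|x_1-\bar x_1|^2&\text{if }\bar x\in Q,\\ c&\text{if }\bar x\notin Q.\end{cases}
\end{equation}
For $\bar x\in Q$ the left-hand side is at least $1-\cos(\arctan2x_1-\arctan2\bar x_1)$, which gives the first case. For the second case, by compactness it suffices to show that $Y(x)\cdot Y(\bar x)=1$ implies $\bar x\in Q$. If this equality holds, then $y(\bar x)\in\,]-1,5[$ and $\nabla y(\bar x)=\beta\,(-2x_1,1)$ with $\beta=-h'(\bar x_2)\in\,]0,1]$. Thus $\bar x_2<0$ and $\bar x_1=\beta x_1\in\,]0,2]$. Now \eqref{strip} gives $\beta=1$, so $\bar x_1=x_1$ and $\bar x\in Q$.

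\smallskip
\emph{Step 2: the maps $u$, $Z$ and $f$.} Take $V,W,W_0,g,\Lambda$ from Proposition \ref{pair}. For $x_1\ge0$, writing $y=y(x)$, we define $v(x)\in\R^2$ and a $2\times2$ matrix $X(x)$ with columns $X_1,X_2$ by
\[
v=\varsigma\,V(x_1,y),\qquad X_1=\varsigma\,\eta(x_1)\tilde\psi(y)\,z,\qquad X_2=\eta(x_1)W(x_1,y).
\]
We extend them to $\R^2$ by $v(-x)=v(x)$ and $X(-x)=-X(x)$. Let
\[
d(x)=\frac{36}{c}\int_0^{y(x)}\Lambda,\qquad u=\begin{pmatrix}v\\ d\end{pmatrix},\qquad Z=\begin{pmatrix}X\\ Y\end{pmatrix},\qquad f=u-\div Z .
\]
By \eqref{strip}, $u$ and $Z$ are continuous and $X_1$ is smooth. All these maps have compact support, and $|X|\le\sqrt5$.

We have $\nabla d=\frac{36}c\Lambda(y)\nabla y=|\nabla d|\,Y$, and $\nabla d\in L^\Psi$ by the coarea formula. For $x_1\ge0$, \eqref{strip} and Proposition \ref{pair}(b) give $\partial_2X_2=\varsigma\,\eta(x_1)\,\partial_yW(x_1,y)$. So $\div Z$ is continuous, and
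\[
v-\div X=\varsigma\big(g(x_1,y)-\eta(x_1)W_0'(y)\big)-\partial_1X_1\qquad\text{for }x_1\ge0 .
\]
As $f$ is even, Proposition \ref{pair}(c) shows that $f$ is continuous, $f\in W^{1,1}$ and $\nabla f\in L^\Psi$.

The map $v$ is supported in $A$ and its three images under reflections in the axes. On $Q$ we have $v=V(x_1,y)$. By Proposition \ref{pair}(a), $v\in BV$ and, on $A$,
\begin{equation}\label{gradv}
\partial_1^{ac}v=a-2x_1\partial_yV,\qquad\partial_2v=\partial_yV,\qquad|\nabla^{ac}v|\le6\Lambda(y)\le\tfrac c6|\nabla d| .
\end{equation}
In the coordinates $(x_1,y)$, the singular part of $\nabla v$ on $A$ is $(k(y)\otimes e_1)\,\mu\otimes\Lb^1$, which is not zero. Since $u$ is continuous, $\nabla u$ has a non-zero Cantor part.

\smallskip
\emph{Step 3: the norm.} Define
\[
\Phi(\xi)=\max\Big\{\tfrac12|\xi|,\ \max_{\bar x\in\R^2}Z(\bar x):\xi\Big\},\qquad\xi\in\R^{3\times2}.
\]
Since $Z$ is odd and bounded, $\Phi$ is a norm. Clearly $Z(x):\xi\le\Phi(\xi)$ for all $x$ and $\xi$. To apply Lemma \ref{calib} we have to check that
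\begin{equation}\label{support}
\big(Z(x)-Z(\bar x)\big):\xi\ge0\quad\text{for all }\bar x\in\R^2,\qquad Z(x):\xi\ge\tfrac12|\xi| .
\end{equation}
This is needed for $\xi=\nabla^{ac}u(x)$ at $\Lb^2$-a.\,e.\ $x$, and for the direction $\xi$ of $\nabla^su$ at $|\nabla^su|$-a.\,e.\ $x$.

Outside the support of $v$ the only non-zero row of $\nabla u$ is $\nabla d=|\nabla d|\,Y$, so \eqref{support} follows from $|Y|\le1$. Next, with $R=\operatorname{diag}(1,-1)$ and $S=\operatorname{diag}(-1,-1,1)$, we have
\[
u(-x)=u(x),\quad Z(-x)=-Z(x),\qquad u(Rx)=Su(x),\quad Z(Rx)=SZ(x)R .
\]
These symmetries preserve \eqref{support}. So it suffices to consider $x\in A$, where $X_1(x)=z$.

For the singular part, $\xi$ has first column $(k,0)$ and second column $0$, where $k=k(y(x))$. Every value of $X_1$ is a multiple of $z$ with factor in $[-1,1]$. By Lemma \ref{lever}(a),
\[
Z(\bar x):\xi\le z\cdot k=Z(x):\xi,\qquad z\cdot k\ge\tfrac12|k|=\tfrac12|\xi| .
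\]

For $\xi=\nabla^{ac}u(x)$ we have
\[
\big(Z(x)-Z(\bar x)\big):\xi=|\nabla d(x)|\,\big(1-Y(x)\cdot Y(\bar x)\big)+\nabla^{ac}v(x):\big(X(x)-X(\bar x)\big).
\]
If $\bar x\notin Q$, then by \eqref{margin} and \eqref{gradv} this is at least $c\,|\nabla d|\,(1-\sqrt5/3)\ge0$. If $\bar x\in Q$, then $X_1(\bar x)=z=X_1(x)$ and $X_2(\bar x)=W(\bar x_1,y(\bar x))$. In this case the second term is at least $-|x_1-\bar x_1|^2$, by Proposition \ref{pair}(d). The first term is at least $36\,|x_1-\bar x_1|^2$, by \eqref{margin} and \eqref{gradv}. Lastly, \eqref{gradv} gives
\[
Z(x):\xi\ge\Big(1-\frac{\sqrt5}6\Big)|\nabla d|\ge\frac7{12}|\nabla d|\ge\frac12|\xi| .
\]
This proves \eqref{support}.

\smallskip
\emph{Step 4: conclusion.} Given $\Omega\subset\R^2$ and $\lambda>0$, pick $x_0\in\Omega$ and $r>0$ so small that
\[
\tilde u(x)=\frac\lambda r\,u\Big(\frac{x-x_0}r\Big),\qquad\tilde Z(x)=Z\Big(\frac{x-x_0}r\Big)
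\]
are supported in $\Omega$. By Lemma \ref{calib}, $\tilde u$ is the minimizer for the datum
\[
\tilde u-\lambda\div\tilde Z=\frac\lambda r\,f\Big(\frac{\cdot-x_0}r\Big).
\]
This proves the planar assertion.

For $m\ge2$ and $n\ge3$, we take the example supported in $]0,1[^2$. We regard it as independent of $x_3,\dots,x_m$, and fill the new entries of $\tilde u$ and $\tilde Z$ with zeros. We use the norm $\Phi(\xi')+|\xi''|$, where $\xi'$ is the upper left $3\times2$ block of $\xi$ and $\xi''$ collects the other entries. On $\T^m$, Lemma \ref{calib} applies directly. On the cube, the integration by parts in its proof remains valid, because multiplication of $\tilde Z$ by a cut-off function of $x_3,\dots,x_m$ commutes with the divergence. \qed

\section{Proof of Theorem \ref{sharp}}
If (b) fails, then so does (a), by Theorem \ref{main}. If (b) holds, then $\nabla f\in L^2$. The map $f\mapsto u$ is the proximal map of a convex, lower semicontinuous functional on $L^2(\T^m,\R^n)$, so it is $1$-Lipschitz. It also commutes with translations. Hence
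\[
\|u(\cdot+h)-u\|_{L^2}\le\|f(\cdot+h)-f\|_{L^2}\le|h|\,\|\nabla f\|_{L^2}\qquad\text{for all }h\in\R^m .
\]
Thus $u\in W^{1,2}$, and $u$ minimizes $E^\lambda_f$. \qed

\section{Proof of Theorem \ref{radial}}
The notation of this section is independent of the previous ones, and repeated indices are summed. It suffices to treat finite $p$.

Choose smooth convex domains $\Omega_l$ increasing to $\Omega$, and $f_l\in C^\infty(\overline\Omega,\R^n)$ converging to $f$ in $W^{1,p}\cap L^2$. Let $\Phi_l$ be the sum of $|\xi|^2/(2l)$ and a radial mollification of $\Phi$ at scale $1/l$. Then $\Phi_l\ge\Phi$, $\Phi_l$ is radial, and $D^2\Phi_l$ is bounded above and below by positive multiples of the identity \cite[Section 2]{LR}. For such integrands on $C^2$ domains, minimizers belong to $W^{2,2}$ for any $n$ \cite[Appendix]{LR}. Let $w=u_l$ be the minimizer for $\Phi_l$ and $f_l$ on $\Omega_l$, and put $\sigma=|\nabla w|$. The field $Z=D\Phi_l(\nabla w)=a(\sigma)\nabla w$ lies in $W^{1,2}$, with $a>0$, and
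\[
w-f_l=\lambda\div Z\quad\text{in }\Omega_l,\qquad Z\nu=0\quad\text{on }\partial\Omega_l ,
\]
where $\nu$ is the outer normal.

For $M>1$, let $b(r)=\min\{\max\{r,1/M\},M\}^{p-2}$ and $X=b(\sigma)\nabla w\in W^{1,2}$. Then $X\nu=0$ as well. We use the following identity, obtained by polarization from \cite[Theorem 3.1.1.1]{Grisvard}. If $F,G$ are $W^{1,2}$ vector fields tangent to $\partial\Omega_l$, then
\[
\int_{\Omega_l}\div F\,\div G=\int_{\Omega_l}\partial_kF_i\,\partial_iG_k+\int_{\partial\Omega_l}\mathcal A(F,G),
\]
where $\mathcal A\ge0$ is the second fundamental form. Corresponding rows of $Z$ and $X$ are positive multiples of one another. Denoting columns by $Z_i$ and $X_k$, we thus have
\begin{equation}\label{gris}
\int_{\Omega_l}\div Z\cdot\div X\ge\int_{\Omega_l}\partial_kZ_i\cdot\partial_iX_k .
\end{equation}

We claim that the last integrand is non-negative. It vanishes a.\,e.\ on $\{\sigma=0\}$. Where $\sigma>0$, put $P=\nabla w/\sigma$, $\alpha=\sigma a'/a$ and $\beta=\sigma b'/b$. Then $\alpha\ge-1$ by convexity of $\Phi_l$, and $\beta\ge-1/2$ because $p\ge3/2$. Using $P_i\cdot\partial_i\partial_kw=\partial_k\sigma$, we compute
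\[
\partial_kZ_i\cdot\partial_iX_k=ab\,\big(|\nabla^2w|^2+(\alpha+\beta)|\nabla\sigma|^2+\alpha\beta\,|P\nabla\sigma|^2\big)\quad\text{a.\,e.}
\]
Rotate the coordinates so that $\nabla\sigma$ is parallel to $e_1$ at the given point, and let $\vartheta=|P_1|^2\in[0,1]$. Then $|P\nabla\sigma|^2=\vartheta|\nabla\sigma|^2$. By the Cauchy--Schwarz inequality and the symmetry of second derivatives,
\[
|\nabla\sigma|^2=(P_i\cdot\partial_i\partial_1w)^2\le\Big(\vartheta+\frac{1-\vartheta}2\Big)\Big(|\partial_1^2w|^2+2\sum_{i>1}|\partial_i\partial_1w|^2\Big)\le\frac{1+\vartheta}2\,|\nabla^2w|^2 .
\]
The claim follows, since
\[
\frac2{1+\vartheta}+\beta+\alpha(1+\beta\vartheta)\ge\frac2{1+\vartheta}-1+\beta(1-\vartheta)\ge\frac{(1-\vartheta)^2}{2(1+\vartheta)}\ge0 .
\]

The function $B_M(\xi)=\int_0^{|\xi|}r\,b(r)\dd r$ is convex, and $DB_M(\nabla w)=X$. By \eqref{gris} and the claim,
\[
\int_{\Omega_l}B_M(\nabla w)-B_M(\nabla f_l)\le\int_{\Omega_l}X:\nabla(w-f_l)=-\lambda\int_{\Omega_l}\div X\cdot\div Z\le0 .
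\]
Letting $M\to+\infty$ and using Fatou's lemma, we obtain $\|\nabla u_l\|_{L^p(\Omega_l)}\le\|\nabla f_l\|_{L^p(\Omega)}$.

Comparison with the zero map bounds $u_l$ in $L^2(\Omega_l)$. Hence a subsequence converges weakly in $W^{1,p}\cap L^2$, on each compactly contained subdomain, to a map $u_*$ with $\|\nabla u_*\|_{L^p(\Omega)}\le\|\nabla f\|_{L^p(\Omega)}$. We have $\Phi_l\ge\Phi$ and $\Phi_l\to\Phi$ locally uniformly. So lower semicontinuity and the minimality of $u_l$ give $E^\lambda_f(u_*)\le E^\lambda_f(w)$ for all $w\in C^\infty(\overline\Omega,\R^n)$. Such maps are dense in $W^{1,1}\cap L^2$, and therefore $u_*=u$. \qed

\end{document}
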